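# A short proof of the finite basis theorem for interval semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang, and Gao and Zhou, proved that the flat semiring of any set of linear words is finitely based. We give a short self-contained proof. In any model of three identity schemes, the residuals of a principal down-set form a bounded poset, and the model acts on that poset by intervals. This gives the identity bases and all subdirectly irreducible members at once. We also give short proofs of Gao and Zhou's results on subvarieties, and show that exactly 24 subvarieties do not contain the unique limit subvariety.

## 1. Introduction

An *ai-semiring* is an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation and multiplication is associative and distributes over $+$ on both sides. Write $x\le y$ if $x+y=y$. Both operations are monotone, and $x+y\le u$ if and only if $x\le u$ and $y\le u$. An inequality $s\le t$ between terms stands for the identity $s+t\approx t$. All bases are relative to the ai-semiring axioms.

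For a poset $P$, finite or not, the *interval semiring* $I(P)$ consists of $0$ and the pairs $(p,q)$ with $p<q$. Regard $(p,q)$ as a relation containing one pair, and $0$ as the empty relation. Multiplication is composition and addition is intersection. Thus $(p,q)(q,r)=(p,r)$ and $x+x=x$, while all other products and sums are $0$. In particular, $0$ is the *greatest* element.

A *$k$-chain* is a sequence $p_0<\dots<p_k$. The *height* of $P$ is the supremum of the $k$ for which $P$ has a $k$-chain. A poset is *bounded* if it has a least element $\bot$ and a greatest element $\top\ne\bot$. For $k\ge1$, let $C_k=\{0<\dots<k\}$, let $\mathcal V_k$ be the variety generated by $I(C_k)$, and let $\mathcal V_\infty=\bigvee_k\mathcal V_k$.

For a nonempty set $W$ of nonempty words, $S(W)$ consists of $0$ and the nonempty factors of words in $W$. The product of two factors is their concatenation if that is again a factor, and all other products are $0$. Distinct elements have sum $0$. A word is *linear* if no letter repeats. For a linear word, $(i,j)\mapsto a_{i+1}\cdots a_j$ gives $I(C_k)\cong S(a_1\cdots a_k)$.

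Let $\Sigma$ be the following finite set of identities. Any of $a,b,c,d$ may be deleted throughout an identity, provided that no word becomes empty.

$$y\le x^2 \tag{Z}$$

$$ad\le ab+cb+cd \tag{R}$$

$$axd\le axb+cxd \tag{X}$$

We also use

$$N_k:\ x_1\cdots x_{k+1}\approx z^2,\qquad U_k:\ x_1\cdots x_k+y_1\cdots y_k\approx(x_1+y_1)\cdots(x_k+y_k).$$

The main theorem is the basis and structure theorem of [GZ, §4], on which the rest of that paper depends.

**Theorem A.**

1. $\Sigma$ is a basis for $\mathcal V_\infty$, and $\Sigma\cup\{N_k,U_k\}$ is a basis for $\mathcal V_k$. The same holds with the set $\Delta_\infty$ of [GZ], recalled in §2.4, in place of $\Sigma$.
2. Up to isomorphism, the subdirectly irreducible members of $\mathcal V_\infty$ are exactly the $I(P)$ with $P$ bounded. Such an $I(P)$ lies in $\mathcal V_k$ if and only if $P$ has height at most $k$ and at most one $k$-chain.
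3. If all words in $W$ are linear and $k\le\infty$ is the supremum of their lengths, then $S(W)$ generates $\mathcal V_k$. Hence $S(W)$ is finitely based.

### Previous proofs

Wang and Wang [WW] gave finite bases for $\mathcal V_k$ and $\mathcal V_\infty$ and proved part 3. Their proof is syntactic. It attaches an endpoint graph to each polynomial and derives all source-to-sink walks by a three-step splicing lemma. For $\mathcal V_k$ it then realizes a quotient of that graph by further derivations. It does not address part 2.

Gao and Zhou [GZ] gave a structural proof. It imports the theorem that subdirectly irreducible models of the flat identities are flat [JRZ], and Gao and Ren's description of subdirectly irreducible nil flat semirings. It then proves local finiteness and uniqueness of contexts, and constructs an isomorphism with an interval semiring. Part 2 is proved there for finite algebras, and the infinite case is stated in a remark.

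A later paper [GZ2] classifies all finitely based $S(W)$. Its positive direction uses Dickson's lemma.

### What is new

The new step is Lemma 1, which decomposes an *arbitrary* model of $\Sigma$ directly into interval semirings. It replaces the endpoint graphs and inductive derivations of [WW]. It also replaces the flatness, annihilator and local finiteness arguments of [GZ]. No outside result about semirings is used.

Section 3 proves the remaining results in the abstract of [GZ]. There a single lemma, valid in every height, replaces the separate case analyses in heights three and four. It also yields the count 24, which does not appear in [GZ].

Several ingredients are known. Identities (R) and (X) are Shaprynskiĭ's basis for the five-element Brandt semiring [Sh], and they are also used in [WW]. Identity (R) goes back to Garvatskiĭ [Ga]. Letting a semigroup act on residuals is the classical construction of Dubreil, Myhill and Nerode, adapted to ai-semirings by Polák [Po]. Other borrowed ideas are credited where they occur.

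## 2. Proof of Theorem A

For a semigroup $S$, let $S^1$ be $S$ with a new multiplicative identity $1$ adjoined.

### 2.1. The representation

**Lemma 1.** *Every ai-semiring $S$ satisfying $\Sigma$ is a subdirect product of semirings $I(P)$ with $P$ bounded.*

*Proof.* By (Z), all squares equal the greatest element of $S$, which we call $0$. It is a multiplicative zero, since $0y\ge y^2$ and $y0\ge y^2$. Deleting $c$ in (R) and putting $d=ab$ gives $a^2b\le ab+b$. Hence

$$ab+b=0\qquad(a,b\in S).\tag{1}$$

Fix $u\in S\setminus\{0\}$, and declare $1\not\le u$. For $a\in S^1$ define the *residual*

$$[a]=\{b\in S^1: ab\le u\},$$

and let $P$ be the set of nonempty residuals. The identities (R) and (X) give the following two facts.

**(i)** *Residuals that meet are equal.* Let $b\in[a]\cap[c]$ and $d\in[c]$, so that $ab+cb+cd\le u$. We cannot have $a=d=1$, for then $b,c\in S$ and $0=cb+b\le u$ by (1). So (R) applies and gives $d\in[a]$. By symmetry, $[a]=[c]$.

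**(ii)** *If $x\in S$ and $[ax],[cx]$ are nonempty, then $[a]=[c]$.* If $axb\le u$ and $cxd\le u$, then $axd\le u$ by (X). Thus $xd\in[a]\cap[c]$, and (i) applies.

The residual $[ax]=\{b:xb\in[a]\}$ depends only on $[a]$ and $x$. So each $x\in S$ defines a partial map on $P$, namely

$$\varphi(x)=\{([a],[ax]) : a\in S^1,\ [ax]\ne\varnothing\},$$

and $\varphi(xy)=\varphi(x)\varphi(y)$. Since $[a(x+y)]=[ax]\cap[ay]$, fact (i) gives $\varphi(x+y)=\varphi(x)\cap\varphi(y)$. By (ii), each $\varphi(x)$ contains at most one pair.

Let $<$ be the union of all the relations $\varphi(x)$. It is transitive because $\varphi(x)\varphi(y)=\varphi(xy)$. It is irreflexive because $\varphi(x)\varphi(x)=\varphi(0)=\varnothing$. Thus $P$ is a poset and $\varphi$ is a homomorphism onto $I(P)$.

The least element of $P$ is $[1]$. The greatest is $[u]$: if $b\in[a]$, then $1\in[ab]\cap[u]$, so $[ab]=[u]$. These two elements differ, since $\varphi(u)=([1],[u])$.

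Finally, if $\varphi(x)=\varphi(u)$, then $[x]=[u]\ni1$, so $x\le u$. Any two distinct elements of $S$ can be named $x,u$ so that $x\not\le u$. Then $u\ne0$, and the homomorphism built from $u$ separates them. ∎

### 2.2. Strict maps

A map $f$ of posets is *strict* if $p<q$ implies $f(p)<f(q)$. It *separates* $p$ and $q$ if $f(p)\ne f(q)$. The next lemma and its proof come from [GZ].

**Lemma 2.** *Let $f:P\to P_f$ range over a nonempty family of strict maps that together separate all pairs of distinct points. Then $I(P)$ lies in the variety generated by the $I(P_f)$.*

*Proof.* In $\prod_f I(P_f)$, let $O$ be the set of tuples with a zero coordinate. For $p<q$ put $v_{pq}=((f(p),f(q)))_f\notin O$. We have $v_{pq}v_{qr}=v_{pr}$ and $v_{pq}+v_{pq}=v_{pq}$. By separation, the $v_{pq}$ are distinct and all their other sums and products lie in $O$. Also $O$ absorbs both operations. So $O$ and the $v_{pq}$ form a subsemiring, and collapsing $O$ gives $I(P)$. ∎

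Let $P$ be bounded of height at most $k$. The *rank* $r(x)$ is the largest number of steps in a chain from $\bot$ to $x$. Let $r'(x)$ be $k$ minus the largest number of steps in a chain from $x$ to $\top$. Both $r$ and $r'$ are strict maps $P\to C_k$. Moreover $r(x)\le r'(x)$, with equality exactly when $x$ lies on a $k$-chain.

Call two distinct points *twins* if they have the same rank and each lies on a $k$-chain. The next fact underlies both [WW] and [GZ], where it is proved with a different map.

**Lemma 3.** *Distinct points $p,q$ that are not twins are separated by a strict map $P\to C_k$.*

*Proof.* If their ranks differ, use $r$. Otherwise they are incomparable, and we may assume $r(q)<r'(q)$. Put

$$h_q(x)=\begin{cases}r'(x)&\text{if }x\ge q,\\ r(x)&\text{otherwise.}\end{cases}$$

This map is strict because $r\le r'$ and the set $\{x:x\ge q\}$ is upward closed. Finally, $h_q(p)=r(q)<r'(q)=h_q(q)$. ∎

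### 2.3. Completing the proof

**Validity of the identities.** For $x\in I(P)$ and $a,b,c,d\in I(P)^1$,

$$axb=cxd\ne0\quad\Longrightarrow\quad a=c\ \text{ and }\ b=d.\tag{2}$$

Indeed, $a$ is the interval from the left end of the product to the left end of $x$, or is $1$ if these ends coincide. The factor $b$ is determined in the same way.

Identity (Z) clearly holds in $I(P)$. In (R) and (X) we may assume that the right side is nonzero, so that its summands are equal and nonzero. Then $a=c$, either by (2) or, for (R) with $b$ deleted, immediately. So the left side is one of the summands. Hence every $I(P)$ satisfies $\Sigma$.

Let $P$ be bounded. Clearly $I(P)$ satisfies $N_k$ if and only if $P$ has height at most $k$. In that case a product of $k$ elements is $(\bot,\top)$ if its factors are the steps of a $k$-chain, and is $0$ otherwise. So $U_k$ then holds if and only if $P$ has at most one $k$-chain. In particular, $I(C_k)$ satisfies $N_k$ and $U_k$.

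**Part 1.** Every $I(P)$ lies in $\mathcal V_\infty$. Indeed, any finitely many of its elements lie in $I(P_0)$ for a finite $P_0\subseteq P$, and a linear extension of $P_0$ embeds $I(P_0)$ in some $I(C_n)$. By Lemma 1, every model of $\Sigma$ therefore lies in $\mathcal V_\infty$.

If the model also satisfies $N_k$ and $U_k$, so does each of its subdirect factors $I(P)$. Then $P$ has height at most $k$ and at most one $k$-chain, so it has no twins. Lemmas 2 and 3 give $I(P)\in\mathcal V_k$. The set $\Delta_\infty$ is treated in §2.4.

**Part 2.** By Lemma 1, every subdirectly irreducible member is isomorphic to some $I(P)$ with $P$ bounded. Conversely, suppose a congruence on such an $I(P)$ identifies distinct elements $x,y$, where $x\ne0$. Then it identifies $x=x+x$ with $x+y=0$. Since $x$ divides $(\bot,\top)$, it identifies $(\bot,\top)$ with $0$. So $I(P)$ is subdirectly irreducible. The criterion for membership in $\mathcal V_k$ was proved above.

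**Part 3.** As in [GRZ], for each $w\in W$ map $S(W)$ onto $S(w)$ by fixing the factors of $w$ and sending everything else to $0$. These maps are homomorphisms and together separate all elements. So $S(W)$ generates $\bigvee_{w\in W}\mathcal V_{|w|}=\mathcal V_k$.

### 2.4. The basis of Gao and Zhou

The set $\Delta_\infty$ consists of the following identities:

- (D1) $x^2+y\approx x^2y\approx yx^2\approx x^2$;
- (D2) $x_1(v+w)x_2+y_1vy_2\approx x_1(v+w)x_2+y_1wy_2$, where any of the $x_i,y_i$ may be deleted;
- (D3) $axb+cxd\approx(a+c)x(b+d)$;
- (D4) $axb+cxd\approx x^2$, with letters deleted so that exactly one of $a,c$, or exactly one of $b,d$, is missing.

These hold in every $I(P)$. Identity (D1) is clear, both sides of (D2) are $0$ unless $v=w$, and (D3) and (D4) follow from (2).

They also imply $\Sigma$. Identity (Z) is part of (D1). Identity (X) is trivial if both $a,c$ or both $b,d$ are deleted, and otherwise follows from (D3) or from (D4) and (Z). In (R), either both $a,c$ or both $b,d$ are present. It then follows from the corresponding instance of (D2):

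$$(a+c)b+cd\approx(a+c)b+ad\qquad\text{or}\qquad c(b+d)+ab\approx c(b+d)+ad.$$

This completes the proof of Theorem A. ∎

## 3. The subvarieties of $\mathcal V_\infty$

We write $P\in\mathcal U$ for $I(P)\in\mathcal U$. For a class $\mathcal K$ of posets, $\mathsf V(\mathcal K)$ is the variety generated by their interval semirings. Let $\mathcal B_k$ be the subvariety of $\mathcal V_\infty$ defined by $N_k$. Let $E_k$ consist of two $k$-chains $a_0<\dots<a_k$ and $b_0<\dots<b_k$ glued only at their ends.

A *Cross variety* is finitely based, is generated by a finite algebra, and has finitely many subvarieties. A *limit variety* is a minimal nonfinitely based variety. Apart from the number 24, the following results are due to [GZ].

**Theorem B.**

1. A finite bounded poset $P$ lies in $\mathsf V(\mathcal K)$ if and only if the strict maps from $P$ to members of $\mathcal K$ together separate its points.
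2. Every nontrivial proper subvariety of $\mathcal V_\infty$ lies in some interval $[\mathcal V_k,\mathcal B_k]$, and $\mathcal B_k\subsetneq\mathcal V_{k+1}$. Each $\mathcal B_k$ is generated by a finite interval semiring.
3. For $k\ge4$, each of $[\mathcal V_k,\mathcal B_k]$, $[\mathcal V_k,\mathcal V_{k+1}]$ and $[\mathcal B_{k-1},\mathcal B_k]$ contains continuum many varieties.
4. For $k\ge4$, $I(E_k)$ is nonfinitely based, and $\mathcal V_k$ is the largest proper subvariety of $\mathsf V(E_k)$.
5. Exactly 24 subvarieties of $\mathcal V_\infty$ omit $I(E_4)$, and all are Cross varieties. The varieties $\mathcal B_3$, $\mathcal V_4$ and $\mathsf V(E_4)$ have 11, 12 and 13 subvarieties, respectively. The unique limit subvariety of $\mathcal V_\infty$ is $\mathsf V(E_4)$.
6. There are two finite ai-semirings, each generating a Cross variety, whose direct product generates $\mathcal B_4$.

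By Lemma 1, every subvariety $\mathcal U$ is generated by its bounded posets. Finite ones suffice, since any finitely many intervals lie in a finite bounded subposet.

Say that $Q$ *contains* $P$ if there is an injective strict map $P\to Q$. In that case $Q\in\mathcal U$ implies $P\in\mathcal U$.

Fix $k$. For $J\subseteq\{1,\dots,k-1\}$, let $D_J$ be the poset generated by two $k$-chains $(a_j)$ and $(b_j)$, with $a_j=b_j$ exactly when $j\notin J$. We omit braces in subscripts. Thus $D_\varnothing=C_k$ and $D_{1,\dots,k-1}=E_k$. A strict map $D_J\to P$ is the same thing as a pair of $k$-chains in $P$ that agree outside $J$.

In a bounded poset $P$ of height $k$, the point in position $j$ of a $k$-chain has rank $j$. So if two $k$-chains differ exactly on $J$, then $P$ contains $D_J$. Moreover,

$$\text{twins }p,q\text{ of rank }i\text{ are separated by a strict map }P\to D_i.\tag{3}$$

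To see this, send $q$ to $b_i$ and every other point $x$ to $a_{r(x)}$.

### 3.1. Membership (part 1)

Sufficiency is Lemma 2. For necessity we use a variant of the term in [GZ]. Take a variable $x_{pq}$ for each $p<q$ in $P$, and put

$$t=\sum_{p<q}x_{\bot p}\,x_{pq}\,x_{q\top},$$

where $x_{\bot\bot}$ and $x_{\top\top}$ are deleted. The natural assignment $x_{pq}=(p,q)$ in $I(P)$ gives $t=(\bot,\top)$.

Suppose an assignment in some $I(Q)$ gives $t=(\alpha,\beta)\ne0$. Then every summand has this value. Put $f(\bot)=\alpha$, and for $q>\bot$ let $f(q)$ be the right end of $x_{\bot q}$. The summands with $p=\bot$ show that $f(\top)=\beta$ and that each $x_{q\top}$ starts at $f(q)$. The general summand then gives $x_{pq}=(f(p),f(q))$. In particular, $f$ is strict.

If $P$ has no strict map into a member of $\mathcal K$, then $y\le t$ holds in $\mathsf V(\mathcal K)$ and fails in $I(P)$. Suppose instead that such maps exist and all identify two distinct points $p,q$. These points are incomparable, so neither is a bound. Then $x_{\bot p}x_{q\top}\le t$ holds in $\mathsf V(\mathcal K)$ and fails in $I(P)$ under the natural assignment. ∎

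### 3.2. Heights (part 2)

Let $\mathcal U$ be nontrivial and proper. The heights of its bounded posets have a maximum $k$, since otherwise $\mathcal U$ would contain every $C_n$. Hence $\mathcal V_k\subseteq\mathcal U\subseteq\mathcal B_k$. Theorem A gives $\mathcal B_k\subseteq\mathcal V_{k+1}$, and $C_{k+1}\notin\mathcal B_k$.

By Lemmas 2 and 3 and by (3),

$$\mathcal B_k=\mathsf V(C_k,D_1,\dots,D_{k-1}).\tag{4}$$

The ordinal sum of a point, $k-1$ two-element antichains and a point has height $k$ and contains all these posets. So it generates $\mathcal B_k$. ∎

### 3.3. Continuum many varieties (part 3)

We use the cycle posets of [GZ]. For a prime $n\ge5$, consider the cycle graph on $\mathbb Z/n$. From bottom to top, $P_n$ consists of a chain of $k-3$ points, a level of edges, a level of vertices, a level of non-edges, and $\top$. Each edge lies above the initial chain and below its two vertices. Each non-edge lies above its two vertices. The height is $k$, and every point lies on a $k$-chain.

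A strict map $P_n\to P_m$ therefore preserves ranks and induces a vertex map $f:\mathbb Z/n\to\mathbb Z/m$. This map sends each edge to an edge or a single vertex, and each non-edge to a non-edge or a single vertex. Consequently, if $f(u)=f(v)$, $\{v,w\}$ is an edge and $\{u,w\}$ is a non-edge, then $f(w)=f(v)$.

Taking $(u,v,w)=(i,i+1,i+2)$ repeatedly shows that if $f$ collapses one edge, it is constant. Taking $(u,v,w)=(i,i+2,i+3)$ shows that $f(i)=f(i+2)$ forces a collapsed edge. So for nonconstant $f$, the differences $f(i+1)-f(i)$ are all $1$ or all $-1$. Summing them gives $m\mid n$, and hence $m=n$.

Let $X$ be a nonempty set of primes at least 5. By part 1, $P_n\in\mathsf V(P_m:m\in X)$ if and only if $n\in X$. This gives continuum many varieties in $[\mathcal V_k,\mathcal B_k]$. By part 2, the other two intervals contain this one. ∎

### 3.4. The semirings $I(E_k)$ (part 4)

As in [GZ], we join the two sides of $E_k$ by a fence. For $n\ge1$, obtain $F_n$ from $E_k$ by adding points $z_1,\dots,z_{2n+1}$ between the bounds, with

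$$a_1<z_1>z_2<z_3>\dots<z_{2n+1}>b_1.$$

A chain through a new point has at most $3<k$ steps. So $F_n$ has height $k$, and its only twins are the pairs $a_i,b_i$ with $0<i<k$.

A strict map $F_n\to E_k$ sends comparable interior points to the same side of $E_k$. The fence thus forces $a_1$ and $b_1$ to the same side. Both images have rank 1, so they coincide. By part 1, $F_n\notin\mathsf V(E_k)$.

Now delete any point $z_s$. The interior splits into two parts with no comparabilities between them, one containing the $a_i$ and the other the $b_i$. Fix the bounds, and send $x$ to $a_{r(x)}$ on the first part and to $b_{r(x)}$ on the second. This strict map into $E_k$ separates all twins. Since $E_k$ contains $C_k$, Lemmas 2 and 3 give $F_n\setminus\{z_s\}\in\mathsf V(E_k)$.

Any $n$ elements of $I(F_n)$ have at most $2n$ endpoints, so they lie in some $I(F_n\setminus\{z_s\})$. Thus $I(F_n)$ satisfies all $n$-variable identities of $I(E_k)$ but is not in its variety. As $n$ is arbitrary, $I(E_k)$ is nonfinitely based.

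Theorem A gives $\mathcal V_k\subsetneq\mathsf V(E_k)$. Let $\mathcal U\subseteq\mathsf V(E_k)$ with $\mathcal U\not\subseteq\mathcal V_k$. Then some finite bounded $P\in\mathcal U$ has two $k$-chains that differ at some position. By part 1, a strict map $P\to E_k$ separates their points at that position. It must send the two chains onto the two different $k$-chains of $E_k$, so they differ at every interior position. Hence $P$ contains $E_k$, and $\mathcal U=\mathsf V(E_k)$. ∎

### 3.5. The varieties omitting $I(E_4)$ (parts 5 and 6)

**Lemma 4.** *Let $P$ be bounded of height $k$, and suppose that no three consecutive ranks all have twins. Then $\mathsf V(P)$ is generated by $C_k$ together with those $D_i$ and $D_{i,i+1}$ that $P$ contains.*

*Proof.* By Lemmas 2 and 3, it suffices to separate twins $p,q$, say of rank $i$, by a strict map into one of these posets. If $P$ contains $D_i$, use (3). So assume it does not.

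One of the ranks $i-1$, $i+1$ has no twins. Reversing the order if necessary, assume it is $i-1$. Then all $k$-chains pass through the same point $z$ of rank $i-1$.

We claim that *a point $y$ of rank $i+1$ on a $k$-chain lies above only one point of rank $i$.* Indeed, every $x<y$ of rank $i$ lies on a $k$-chain, so $z<x<y$. Two such points would give two $k$-chains differing only at position $i$, and $P$ would contain $D_i$.

Choose $k$-chains through $p$ and $q$. By the claim, they also differ at position $i+1$. So rank $i+2$ has no twins, and the chains agree at positions $i-1$ and $i+2$. Splicing them at these positions shows that $P$ contains $D_{i,i+1}$. Define $g:P\to D_{i,i+1}$ by

$$g(x)=\begin{cases}b_{r'(x)}&\text{if }x\ge q,\\ a_{r(x)}&\text{otherwise.}\end{cases}$$

The subscript of $g(x)$ is $h_q(x)$, and $h_q$ is strict, as in Lemma 3. In $D_{i,i+1}$, the only incomparable pairs of different ranks are $a_i,b_{i+1}$ and $b_i,a_{i+1}$. Since $\{x:x\ge q\}$ is upward closed, strictness of $g$ could fail only at a pair $x<y$ with

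$$x\not\ge q,\qquad y\ge q,\qquad r(x)=i,\qquad r'(y)=i+1.$$

But then $r(y)=r'(y)=i+1$, and $y$ lies above the two distinct points $x,q$ of rank $i$. This contradicts the claim. So $g$ is strict, and $g(p)=a_i\ne b_i=g(q)$. ∎

**Lemma 5.** *Let $K$ and all members of a family $\mathcal J$ be nonempty intervals of $\{1,\dots,k-1\}$. Then $D_K\in\mathsf V(C_k,\,D_J:J\in\mathcal J)$ if and only if $K$ is a union of members of $\mathcal J$.*

*Proof.* The only strict map $D_K\to C_k$ is the rank map. For an interval $J$, the poset $D_J$ has just two $k$-chains, and they differ exactly on $J$. So a strict map $D_K\to D_J$ separating $a_i$ from $b_i$ exists if and only if $i\in J\subseteq K$. Now apply part 1. ∎

**Classification.** Let $\mathcal U$ be a nontrivial subvariety omitting $E_4$. Since $E_4\in\mathcal B_4\subseteq\mathcal V_5$, we have $\mathcal U\in[\mathcal V_k,\mathcal B_k]$ for some $k\le4$.

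If $k=4$, then, as observed in [GZ], there is an $i\in\{1,2,3\}$ such that no bounded poset in $\mathcal U$ has twins of rank $i$. Otherwise, for each $i$, two 4-chains through such twins would give a strict map from $E_4$ into a poset of $\mathcal U$ separating $a_i$ from $b_i$. Together with the rank map to $C_4$, these maps would put $E_4$ in $\mathcal U$.

Thus, for every $k\le4$, Lemma 4 applies to all bounded posets of height $k$ in $\mathcal U$. Those of smaller height lie in $\mathcal V_k$. Hence

$$\mathcal U=\mathsf V(C_k,\,D_J:J\in\mathcal J),$$

where $\mathcal J$ is the family of all one- and two-element intervals $J$ with $D_J\in\mathcal U$. By Lemma 5, the families that occur are exactly those satisfying two conditions:

- if $\{i\},\{i+1\}\in\mathcal J$, then $\{i,i+1\}\in\mathcal J$;
- if $k=4$, then $\bigcup\mathcal J\ne\{1,2,3\}$.

For $k=1,2,3$ there are $1,2,7$ such families. For $k=4$ there are 7 with union inside $\{1,2\}$ and 7 with union inside $\{2,3\}$, and two families belong to both lists. The only other family is $\{\{1\},\{3\}\}$, which makes 13.

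Including the trivial variety, the total is $1+1+2+7+13=24$. The same count shows that $\mathcal B_3$ has 11 subvarieties and $\mathcal V_4$ has 12. By part 4, $\mathsf V(E_4)$ has 13.

**Finite bases.** Following [GZ], for $i\in\{1,2,3\}$ let $\mathcal W_i$ be the subvariety of $\mathcal B_4$ defined by

$$x_1\cdots x_i\,y_{i+1}\cdots y_4\le x_1x_2x_3x_4+y_1y_2y_3y_4.$$

A bounded poset of height at most 4 lies in $\mathcal W_i$ if and only if all its 4-chains agree at position $i$. So each of the 24 varieties $\mathcal U$ is contained in some $\mathcal W_i$.

By Theorem A, $\mathcal W_i$ is finitely based. It omits $E_4$, so it has finitely many subvarieties. For each subvariety of $\mathcal W_i$ not contained in $\mathcal U$, choose an identity of $\mathcal U$ that fails there. These finitely many identities define $\mathcal U$ within $\mathcal W_i$, so $\mathcal U$ is finitely based. It is also generated by a finite product of finite semirings and has at most 24 subvarieties. Hence it is a Cross variety.

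Every nonfinitely based subvariety of $\mathcal V_\infty$ therefore contains $\mathsf V(E_4)$, which is itself nonfinitely based by part 4. This proves part 5.

**The direct product.** Take $k=4$. We have $D_2\in\mathcal W_1$ and $D_{1,3}\in\mathcal W_2$, so both generate Cross varieties. The poset $D_{1,3}$ contains $C_4$, $D_1$ and $D_3$. By (4), $I(D_2)\times I(D_{1,3})$ generates $\mathcal B_4$, which has continuum many subvarieties by part 3. This proves part 6. ∎
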